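\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Linear Interference Alignment with Constant Coefficients Achieves Unbounded\\ Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the degrees of freedom (DoF) of linear interference alignment when the channel coefficients are generic and constant and symbol extensions of any length are allowed. Without extension, a network with $M$ antennas per transmitter and $N$ antennas per receiver has fewer than $M+N$ linear DoF, however many users it has. We prove that with extension there is no ceiling at all. If $MN\geq2$, the $G$-user interference channel has at least $(1-o(1))\sqrt{(MN-1)(\log_{MN}G)/8}$ linear DoF as $G\to\infty$. The scheme is explicit, uses $O(G^2)$ time slots and removes all interference exactly. For the single-antenna complex channel with asymmetric complex signaling it gives $(1/4-o(1))\sqrt{\log_2G}$ DoF, where the values known for three and four users are $6/5$ and $4/3$. We also prove that no linear scheme, of any extension length, exceeds $O(\sqrt G)$ DoF. Both bounds hold for the interference broadcast channel with a fixed number of users per cell. The linear DoF of a constant network are therefore unbounded but sublinear in its size. Their exact order of growth remains open.
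\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{nterference} alignment (IA) has shown that interference need not cap the throughput of a wireless network. On a $G$-user interference channel (IC) that varies over time or frequency, beamforming over a long symbol extension achieves $G/2$ degrees of freedom (DoF) \cite{CJ}. When the coefficients are constant, the sum DoF still grow linearly with $G$ \cite{Real,Ghasemi}, but the known schemes are nonlinear and rely on Diophantine properties of the coefficients. A basic question is how much \emph{linear} IA, that is, precoding followed by zero-forcing, can achieve on a constant channel.

Without symbol extension, the answer is governed by the \emph{proper condition}, which compares the numbers of variables and equations \cite{Yetis}. Its necessity was proved for the multi-input-multi-output (MIMO) IC in \cite{RLL,BCT}. Liu and Yang \cite{LY} treated the MIMO interference broadcast channel (MIMO-IBC), in which each of $G$ base stations (BSs) with $M$ antennas serves $K$ users with $N$ antennas. For $d$ streams per user the condition reads
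\begin{equation}\label{eq:proper}
M+N\geq(GK+1)d .
\end{equation}
Hence the whole network carries fewer than $M+N$ streams, regardless of its size. As noted at the end of \cite{LY}, that analysis does not cover symbol extensions.

Much less is known once extensions are allowed. The extended channel repeats one matrix along its diagonal, so it offers none of the time variation used in \cite{CJ}. For single-antenna nodes, H{\o}st-Madsen and Nosratinia conjectured that a constant IC has only one DoF \cite{HN}. Cadambe, Jafar and Wang disproved this with a linear scheme that combines extensions with asymmetric complex signaling (ACS) \cite{CJW}. It achieves $6/5$ DoF, which is the linear optimum for three users. Four users achieve $4/3$ \cite{LS}. With multiple antennas, extensions give fractional DoF in several families of networks \cite{GJ,WGJ,ZHF}. None of these schemes has a sum DoF that grows without bound while the numbers of antennas stay fixed.

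Upper bounds are also difficult, because the extended channel is not a generic matrix and the proofs of \eqref{eq:proper} break down. Sun and Luo \cite{SL} bounded the number of users when each has a single stream. Bresler and Tse \cite{BT} solved the three-user case with finite channel diversity. For $G\geq4$ single-antenna users, $F$ subcarriers and any extension length, Li and \"Ozg\"ur \cite{LO} proved upper bounds such as $\frac G2\big(1-\frac1{20\sqrt F}\big)$, which are linear in $G$. To our knowledge, it has remained open whether the linear DoF of a constant IC are bounded, grow linearly, or lie in between.

In this paper, we show that they lie in between. The main contributions are the following.
\begin{itemize}
\item For every $(M,N)\neq(1,1)$, we construct a linear scheme for the generic constant IC whose sum DoF grow as $\sqrt{\log G}$. This is our main result. It shows that with symbol extension a feasible system can violate the proper condition by an arbitrarily large factor.
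\item We obtain the same growth for single-antenna nodes, using either ACS or two subcarriers. Thus the conjecture of \cite{HN} fails for linear schemes even if ``one DoF'' is replaced by ``a bounded number of DoF''.
\item We prove a necessary condition that holds for every extension length. It limits the sum DoF to $O(\sqrt G)$ for fixed $K$, $M$ and $N$, so the linear DoF per user vanish.
\end{itemize}

Several ingredients have precedents. Precoders built from products of channel coefficients go back to \cite{CJ}. Suh and Tse \cite{ST} used Kronecker-structured precoders to align many transmitters at several receivers, over channels that vary with frequency. Sending first and resolving the interference afterwards is the pattern of \cite{MAT}, and canceling interference with side information is the basis of index coding \cite{BK}. The new step is to combine these ideas on a constant channel: we align the \emph{side information}, which comes from many transmitters, in place of the desired data, which come from only one. The necessary condition uses the norm minimization of Kempf and Ness \cite{KN,King}, followed by a spectral estimate in the manner of Forster \cite{Forster}.

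Section \ref{sec:model} gives the system model. Sections \ref{sec:nec} and \ref{sec:suf} prove the necessary and the sufficient conditions. Section \ref{sec:disc} derives the growth of the DoF and compares it with the proper condition. Section \ref{sec:con} concludes.

\emph{Notations:} $(\cdot)^H$, $\Tr\{\cdot\}$, $\otimes$ and $\|\cdot\|_F$ denote the Hermitian transpose, trace, Kronecker product and Frobenius norm. $\mathrm{vec}\{\cdot\}$ stacks the columns of a matrix, and $\pmb e_\alpha$ is the $\alpha$th standard basis vector. If $\pmb P$ is a square array of $T\times T$ blocks, $\ptr\{\pmb P\}$ is the sum of its diagonal blocks, so that $\Tr\{\pmb P(\pmb I\otimes\pmb X)\}=\Tr\{\ptr\{\pmb P\}\pmb X\}$. For $\pmb a,\pmb b\in\C^L$, $\pmb a\wedge\pmb b$ is the vector with entries $a_\alpha b_\beta-a_\beta b_\alpha$, $1\leq\alpha<\beta\leq L$.

\section{System Model}\label{sec:model}

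Consider $G$ cells. BS$_j$ has $M$ antennas and serves $K$ users with $N$ antennas each. Users are indexed by $u$, and $c(u)$ is the cell of user $u$. The case $K=1$ is the $G$-user IC. The channel from BS$_j$ to user $u$ is $\pmb H_{u,j}\in\C^{N\times M}$. The channels are drawn once from a distribution with a joint density and then stay fixed. They are known to all nodes, and the BSs do not share data.

A linear scheme uses $T$ slots and carries $d_u\geq0$ streams to user $u$. BS$_j$ sends $b_j=\sum_{c(u)=j}d_u$ symbols through a precoder $\pmb V_j\in\C^{MT\times b_j}$, and user $u$ applies a receive matrix $\pmb U_u\in\C^{NT\times d_u}$. The effective channel from BS$_j$ to user $u$ is
\begin{equation*}
\pmb A_{u,j}=\pmb U_u^H(\pmb H_{u,j}\otimes\pmb I_T)\pmb V_j .
\end{equation*}
Let $\pmb A_j$ be the $b_j\times b_j$ matrix obtained by stacking $\pmb A_{u,j}$ over the users of cell $j$. The \emph{linear IA conditions} are
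\begin{subequations}\label{eq:IA}
\begin{align}
\det\pmb A_j&\neq0,\quad\forall j,\label{eq:rank}\\
\pmb A_{u,j}&=\pmb 0,\quad\forall u,j\ \text{with}\ c(u)\neq j.\label{eq:zf}
\end{align}
\end{subequations}
Replacing $\pmb V_j$ by $\pmb V_j\pmb A_j^{-1}$ then removes the interference inside each cell as well. For $T=1$ these are the conditions of \cite{LY}.

We call $(T,\{d_u\})$ \emph{feasible} if \eqref{eq:IA} has a solution for almost every channel. The \emph{linear sum DoF} are
\begin{equation*}
S(G,K,M,N)=\sup\Big\{\frac1T\sum_ud_u:\ (T,\{d_u\})\ \text{is feasible}\Big\}.
\end{equation*}
We use four elementary facts.
\begin{itemize}
\item \emph{Fact 1}: The conditions \eqref{eq:IA} are polynomial in the entries of $\pmb H_{u,j}$, $\pmb V_j$ and $\pmb U_u^H$. By Chevalley's theorem, the set of channels for which they are solvable is constructible. So either this set or its complement lies in the zero set of a nonzero polynomial. Since there are countably many $(T,\{d_u\})$, $S$ is also the best linear sum DoF of almost every individual channel.
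\item \emph{Fact 2}: $S$ is nondecreasing in each argument, because nodes and antennas may stay idle.
\item \emph{Fact 3}: For $K=1$, taking Hermitian transposes in \eqref{eq:IA} shows that feasibility is unchanged when $M$ and $N$ are exchanged.
\item \emph{Fact 4}: $S(G,K,1,1)=1$. Indeed, for nonzero scalar channels \eqref{eq:IA} makes the matrix $[\pmb U_u^H\pmb V_j]_{u,j}$ block diagonal and invertible, while its rank is at most $T$.
\end{itemize}

\section{A Necessary Condition for Every\\ Extension Length}\label{sec:nec}

In this section, we bound the sum DoF without any restriction on $T$ or on the numbers of streams.

\begin{theorem}[Necessary Condition]\label{thm:nec}
Let $\bar M$ be the smallest power of two with $\bar M\geq\max\{M,N\}$, and let $\Omega$ be the smallest power of two with $\Omega\geq\max\{GK,\bar M^2\}$. If $(T,\{d_u\})$ is feasible, then
\begin{equation}\label{eq:nec}
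\sum_ud_u\leq\bar M\big(1+\sqrt\Omega\big)T .
\end{equation}
\end{theorem}

The idea is to test the scheme on one special channel. The rank condition \eqref{eq:rank} may fail there. The next lemma replaces it by a balance condition that survives passage to a limit.

\begin{lemma}\label{lem:bal}
Suppose that $(T,\{d_u\})$ is feasible. Then for \emph{every} channel, generic or not, there are matrices $\pmb V_j$ and $\pmb U_u$ with orthonormal columns that satisfy \eqref{eq:zf} and
\begin{equation}\label{eq:bal}
\sum_j\ptr\{\pmb V_j\pmb V_j^H\}=\sum_u\ptr\{\pmb U_u\pmb U_u^H\}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
See Appendix \ref{app:bal}.
\end{IEEEproof}

\subsection{The Test Channel}

By adding idle antennas, we may assume that $M=N=\bar M=2^\nu$. Let $\pmb\sigma_w$, $w\in\mathbb F_2^{2\nu}$, be the $\nu$-fold Kronecker products of the $2\times2$ identity and the three Pauli matrices. They are Hermitian and unitary, $\pmb\sigma_0=\pmb I$, and
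\begin{equation}\label{eq:pauli}
\Tr\{\pmb\sigma_v\pmb\sigma_w\}=\bar M\delta_{vw},\qquad
\pmb\sigma_v\pmb\sigma_w\pmb\sigma_v=(-1)^{[v,w]}\pmb\sigma_w,
\end{equation}
where $[\cdot,\cdot]$ is a nondegenerate bilinear form on $\mathbb F_2^{2\nu}$.

Label the users by distinct elements of the finite field $\mathbb F_\Omega$, and do the same for the BSs. Since $\Omega\geq2^{2\nu}$, there is a surjective $\mathbb F_2$-linear map $\pi:\mathbb F_\Omega\to\mathbb F_2^{2\nu}$. The test channel is
\begin{equation}\label{eq:test}
\pmb H_{u,j}=\pmb\sigma_{\pi(uj)},
\end{equation}
where $uj$ is the product of the labels in $\mathbb F_\Omega$.

Put $C^w_{u,j}=(-1)^{[\pi(uj),w]}$. For $w\neq0$, the map $x\mapsto[\pi(x),w]$ is a nonzero linear functional. Therefore
\begin{equation*}
\sum_{x\in\mathbb F_\Omega}(-1)^{[\pi((u-u')x),w]}=0\quad\text{for }u\neq u'.
\end{equation*}
Thus $\pmb C^w$ is a submatrix of a Hadamard matrix of order $\Omega$, and its spectral norm is at most $\sqrt\Omega$.

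\subsection{Proof of Theorem \ref{thm:nec}}

\begin{IEEEproof}
Let $D=\sum_ud_u>0$. Apply Lemma \ref{lem:bal} to the channel \eqref{eq:test}, and denote the $T\times T$ matrix in \eqref{eq:bal} by $\pmb Q$. It has trace $D$, so $\Tr\{\pmb Q^2\}\geq D^2/T$. Expand the projections as
\begin{equation*}
\pmb V_j\pmb V_j^H=\sum_w\pmb\sigma_w\otimes\pmb P_{j,w},\qquad
\pmb U_u\pmb U_u^H=\sum_w\pmb\sigma_w\otimes\pmb R_{u,w},
\end{equation*}
with Hermitian $T\times T$ coefficients. By \eqref{eq:bal} and \eqref{eq:pauli},
\begin{gather}
\sum_j\pmb P_{j,0}=\sum_u\pmb R_{u,0}=\pmb Q/\bar M,\label{eq:zero}\\
\sum_{j,w}\|\pmb P_{j,w}\|_F^2=\sum_{u,w}\|\pmb R_{u,w}\|_F^2=D/\bar M.\label{eq:pars}
\end{gather}
Using \eqref{eq:pauli} again,
\begin{equation}\label{eq:sum}
\sum_{u,j}\|\pmb A_{u,j}\|_F^2=\bar M\sum_w\sum_{u,j}C^w_{u,j}\Tr\{\pmb R_{u,w}\pmb P_{j,w}\}.
\end{equation}

On the left, only the terms with $c(u)=j$ survive, by \eqref{eq:zf}. Each is at most $d_u$, because $\pmb A_{u,j}$ has $d_u$ rows and spectral norm at most one. So the left side is at most $D$.

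On the right, \eqref{eq:zero} shows that $w=0$ contributes $\Tr\{\pmb Q^2\}/\bar M\geq D^2/(\bar MT)$. The contribution of each $w\neq0$ has absolute value at most
\begin{equation*}
\bar M\sqrt\Omega\,\Big(\sum_u\|\pmb R_{u,w}\|_F^2\Big)^{1/2}\Big(\sum_j\|\pmb P_{j,w}\|_F^2\Big)^{1/2}.
\end{equation*}
By the Cauchy--Schwarz inequality and \eqref{eq:pars}, these bounds add up to at most $\sqrt\Omega D$. Hence
\begin{equation*}
D\geq\frac{D^2}{\bar MT}-\sqrt\Omega D,
\end{equation*}
which is \eqref{eq:nec}.
\end{IEEEproof}

Intuitively, the term $w=0$ measures how much the transmitted signals overlap in time with the receive spaces. This overlap must be canceled by the spatial structure, which the terms $w\neq0$ describe. On the test channel those terms oscillate too much to cancel more than $\sqrt\Omega D$.

\section{Sufficient Conditions}\label{sec:suf}

In this section, we construct the scheme. One user per cell is enough, so we take $K=1$ and write $i$ for the user of cell $i$. Throughout,
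\begin{equation*}
L=MN\geq2,\qquad\mu=\min\{M,N\}.
\end{equation*}

\begin{theorem}[Sufficient Conditions]\label{thm:suf}
Let $k\geq2$ and $r\geq1$ be integers, and let $q\geq k$ be a prime, such that $r\leq kq$ and
\begin{equation}\label{eq:cond}
(k-1)q\leq\tfrac12(L-1)L^r .
\end{equation}
Then the IC with $G=kq$ users is feasible with $d=\mu q$ streams per user and
\begin{equation}\label{eq:T}
T=q^2+\mu^2\Big\lceil\frac{kq}{r}\Big\rceil L^r .
\end{equation}
\end{theorem}

By Fact 3 we may assume that $M\leq N$, so $\mu=M$. We describe the scheme by its noiseless inputs and outputs. Every operation is linear. Hence, once each user recovers exactly its own symbols, the scheme defines matrices with $\pmb A_{i,i}=\pmb I$ and $\pmb A_{i,j}=\pmb 0$ for $i\neq j$.

The scheme has two phases. In the first, groups of $k$ BSs transmit together with no attempt at alignment. In the second, each user is sent the symbols that interfered with it. We begin with the tool that makes the second phase cheap.

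\subsection{Delivering Side Information}

\begin{lemma}\label{lem:side}
Let $\mathcal R$ be a set of $r$ users. For each $i\in\mathcal R$, let $\mathcal B_i$ be a set of at most $\frac12(L-1)L^r$ BSs, and let each BS$_j$ with $j\in\mathcal B_i$ hold a symbol $s_{ij}$. For almost every channel, there is a linear scheme of $ML^r$ slots after which every $i\in\mathcal R$ recovers all the symbols $s_{ij}$, $j\in\mathcal B_i$.
\end{lemma}

\begin{IEEEproof}
\emph{Frames.} Divide the slots into $L^r$ frames of $M$ slots. In one frame, BS$_j$ repeats a scalar $x_j$, using its $m$th antenna in the $m$th slot. User $i$ stacks its observations and obtains
\begin{equation*}
\sum_j\pmb h_{ij}x_j,\qquad\text{where }\pmb h_{ij}=\mathrm{vec}\{\pmb H_{i,j}\}\in\C^L .
\end{equation*}
Index the frames by $\{1,\dots,L\}^{\mathcal R}$. The scalars sent by BS$_j$ then form a tensor $\pmb x_j\in\bigotimes_{l\in\mathcal R}\C^L$, with one factor for each user in $\mathcal R$. User $i$ observes
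\begin{equation*}
\pmb y_i=\sum_j\pmb h_{ij}\otimes\pmb x_j .
\end{equation*}
We call the first factor of $\pmb y_i$ the \emph{channel factor}.

\emph{Precoding.} BS$_j$ sends
\begin{equation}\label{eq:prec}
\pmb x_j=\sum_{i:\,j\in\mathcal B_i}s_{ij}\bigotimes_{l\in\mathcal R}\pmb z_{ij}^{(l)},\qquad
\pmb z_{ij}^{(l)}=\begin{cases}\pmb h_{lj},&l\neq i,\\ \pmb w_{ij},&l=i,\end{cases}
\end{equation}
where the vectors $\pmb w_{ij}\in\C^L$ are chosen below and do not depend on the channel.

\emph{Zero-forcing.} User $i$ applies the linear map $\pmb a\otimes\pmb b\mapsto\pmb a\wedge\pmb b$ to the channel factor and the factor $i$ of $\pmb y_i$. A symbol $s_{i'j}$ with $i'\neq i$ arrives with $\pmb h_{ij}$ in both of these factors. It is annihilated, because $\pmb h_{ij}\wedge\pmb h_{ij}=\pmb 0$. What remains is $\sum_{j\in\mathcal B_i}s_{ij}\pmb g_{ij}$, where
\begin{equation*}
\pmb g_{ij}=(\pmb h_{ij}\wedge\pmb w_{ij})\otimes\bigotimes_{l\in\mathcal R\setminus\{i\}}\pmb h_{lj}.
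\end{equation*}

\emph{Decoding.} It remains to make the vectors $\pmb g_{ij}$, $j\in\mathcal B_i$, linearly independent. Their space has the basis
\begin{equation*}
(\pmb e_\alpha\wedge\pmb e_\beta)\otimes\bigotimes_{l\in\mathcal R\setminus\{i\}}\pmb e_{\gamma_l},\qquad\alpha<\beta,\quad1\leq\gamma_l\leq L,
\end{equation*}
which has $\binom L2L^{r-1}=\frac12(L-1)L^r\geq|\mathcal B_i|$ elements. Assign a different basis element to each $j\in\mathcal B_i$, and set $\pmb w_{ij}=\pmb e_\beta$ for the index $\beta$ of that element.

The vector $\pmb g_{ij}$ involves only the channels leaving BS$_j$. We can therefore set $\pmb h_{ij}=\pmb e_\alpha$ and $\pmb h_{lj}=\pmb e_{\gamma_l}$ separately for each $j\in\mathcal B_i$. At this channel the $\pmb g_{ij}$ are distinct basis vectors. So some maximal minor of $[\pmb g_{ij}]_{j\in\mathcal B_i}$ is a nonzero polynomial in the channel coefficients, and it vanishes only on a set of measure zero. This holds for each of the finitely many $i\in\mathcal R$.
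\end{IEEEproof}

Lemma \ref{lem:side} delivers up to $r(L-1)/(2M)$ symbols per slot, which is large when $r$ is large. However, it cannot carry the data of an IC efficiently. A user receives only one symbol from each BS, hence at most one from its own BS, in $ML^r$ slots. The role of the first phase is to create a demand that is spread over many BSs.

\subsection{Proof of Theorem \ref{thm:suf}}

\begin{IEEEproof}
\emph{Groups.} Index the $kq$ cells by pairs $(a,x)$ with $a\in\{0,\dots,k-1\}$ and $x\in\mathbb Z_q$. For each $(\xi,\eta)\in\mathbb Z_q^2$, define the group
\begin{equation*}
\Gamma_{\xi,\eta}=\{(a,\xi+a\eta):\ a=0,\dots,k-1\}.
\end{equation*}
Each cell lies in exactly $q$ groups, one for each $\eta$. Two distinct cells with the same first coordinate lie in no common group. Two cells with first coordinates $a\neq a'$ lie in exactly one common group, because $a-a'$ is invertible modulo the prime $q\geq k$.

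\emph{Phase 1.} Use one slot for each of the $q^2$ groups. In the slot of $\Gamma$, each BS$_j$ with $j\in\Gamma$ sends a fresh data vector $\pmb s_{j,\Gamma}\in\C^M$, and the other BSs are silent. User $i\in\Gamma$ receives
\begin{equation}\label{eq:ph1}
\pmb H_{i,i}\pmb s_{i,\Gamma}+\sum_{j\in\Gamma\setminus\{i\}}\pmb H_{i,j}\pmb s_{j,\Gamma}.
\end{equation}
Each BS sends $Mq$ symbols in total.

Let $\mathcal B_i$ be the set of the $(k-1)q$ cells whose first coordinate differs from that of $i$. For $j\in\mathcal B_i$, let $\Gamma(i,j)$ be the group containing both $i$ and $j$. In its own $q$ slots, user $i$ is disturbed by exactly the vectors $\pmb s_{j,\Gamma(i,j)}$, $j\in\mathcal B_i$. There is only one such vector from each interfering BS.

\emph{Phase 2.} Cover the users by $\lceil kq/r\rceil$ sets of exactly $r$ users, allowing the last set to overlap the others. For each of these sets $\mathcal R$ and each $m=1,\dots,M$, apply Lemma \ref{lem:side} with $s_{ij}$ equal to the $m$th entry of $\pmb s_{j,\Gamma(i,j)}$. Condition \eqref{eq:cond} is the required bound on $|\mathcal B_i|$. This phase takes $M\lceil kq/r\rceil\cdot ML^r$ slots, so the two phases together take the number of slots in \eqref{eq:T}.

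\emph{Decoding.} User $i$ now knows every interfering vector in \eqref{eq:ph1} and subtracts its contribution. Since $M\leq N$, the matrix $\pmb H_{i,i}$ has rank $M$ for almost every channel. User $i$ thus recovers all of its $Mq$ symbols. Only finitely many sets of measure zero have been excluded.
\end{IEEEproof}

The gain can be read from the costs of the two phases. Per data symbol, Phase 1 costs on the order of $1/k$ slots. Phase 2 must deliver $k-1$ copies of that symbol, which costs on the order of $k/r$ slots. The costs balance when $k$ is of order $\sqrt r$, and \eqref{eq:cond} allows $r$ of order $\log G$.

When $M\leq N$, Phase 1 needs no channel knowledge at the BSs. In Phase 2, the precoder \eqref{eq:prec} of a BS uses only the channels leaving that BS.

\section{Discussion: Improper vs Feasible}\label{sec:disc}

In this section, we combine the two theorems, extend them to single-antenna nodes, and compare them with earlier results.

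\subsection{Growth of the Linear DoF}

\begin{corollary}\label{cor:growth}
Fix $K\geq1$ and $M,N$ with $MN\geq2$. As $G\to\infty$,
\begin{equation}\label{eq:lower}
S(G,K,M,N)\geq(1-o(1))\sqrt{\frac{(MN-1)\log_{MN}G}{8}},
\end{equation}
and the bound is achieved with $T=O(G^2)$. For $GK\geq\bar M^2$,
\begin{equation}\label{eq:upper}
S(G,K,M,N)\leq\bar M\big(1+\sqrt{2GK}\big).
\end{equation}
\end{corollary}

\begin{IEEEproof}
See Appendix \ref{app:growth}.
\end{IEEEproof}

Together with Fact 4, this settles when the linear DoF are bounded: \emph{for fixed $K$, $M$ and $N$, $S$ is bounded in $G$ if and only if $M=N=1$.} In every case $S/G\to0$.

If the extended system is regarded as having $MT$ and $NT$ antennas, the proper condition \eqref{eq:proper} for $K=1$ becomes $(M+N)T\geq(G+1)d$. The systems of Theorem \ref{thm:suf} violate it by a factor that tends to infinity. So, besides the proper but infeasible systems studied in \cite{LY}, symbol extension produces systems that are \emph{improper but feasible}.

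There is no contradiction with \cite{RLL,BCT,LY}. Those proofs need every entry of the cross channel matrices to be a free parameter, whereas $\pmb H_{u,j}\otimes\pmb I_T$ has only $MN$ parameters. The zero-forcing equations can then be highly dependent. In Lemma \ref{lem:side}, all of them follow from the single identity $\pmb h\wedge\pmb h=\pmb 0$.

\subsection{Single-Antenna Nodes}

For $M=N=1$, we consider two standard variants of the model.
\begin{itemize}
\item \emph{ACS} \cite{CJW}: The symbols are real, the precoders are complex, and user $u$ keeps the real part of its filter output. Conditions \eqref{eq:IA} are imposed on the real parts of the $\pmb A_{u,j}$. The sum DoF are the number of real streams divided by $2T$.
\item \emph{Subcarriers} \cite{BT,LO}: Each link has $F\geq2$ generic constant coefficients, either all complex or all real. Precoding is joint over $F$ subcarriers and $T$ slots. The sum DoF are the number of streams divided by $FT$.
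\end{itemize}

\begin{corollary}\label{cor:siso}
Fix $K$ and $F$. In both variants, the linear sum DoF are at least
\begin{equation*}
\big(\tfrac14-o(1)\big)\sqrt{\log_2G}
\end{equation*}
as $G\to\infty$. They are at most $S(G,K,2,1)$ with ACS, and at most $S(G,K,F,1)$ with subcarriers. Both upper bounds are $O(\sqrt G)$.
\end{corollary}

\begin{IEEEproof}
See Appendix \ref{app:siso}.
\end{IEEEproof}

Table \ref{tab} compares these results with earlier ones.

\begin{table}[t]
\centering
\caption{Linear sum DoF of the generic constant $G$-user IC}\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
\hline
Setting & Sum DoF & Reference\\
\hline
$M\times N$, $T=1$ & $<M+N$ & \cite{RLL,BCT}\\
ACS, $G=3$, any $T$ & $=6/5$ & \cite{CJW}\\
ACS, $G=4$, any $T$ & $\geq4/3$ & \cite{LS}\\
$F$ subcarriers, any $T$ & $\leq\frac G2\big(1-\frac1{20\sqrt F}\big)$ & \cite{LO}\\
\hline
$MN\geq2$, any $T$ & order $\sqrt{\log G}$ to $\sqrt G$ & Corollary \ref{cor:growth}\\
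ACS or $F\geq2$, any $T$ & order $\sqrt{\log G}$ to $\sqrt G$ & Corollary \ref{cor:siso}\\
\hline
\end{tabular}
\end{table}

\subsection{An Example}

Let $\{M,N\}=\{1,2\}$, so that the proper condition keeps the sum DoF below three when $T=1$. Take $k=5$, $r=64$ and the prime $q=2^{61}-1$. Then \eqref{eq:cond} holds, and \eqref{eq:T} gives $T\leq q^2+\frac58(q+1)^2$. The sum DoF are $5q^2/T>3.07$.

The network in this example is far larger than any practical one. We have not optimized the constants, and the result concerns what linear IA can do in principle. We do not know the smallest IC in which an extension beats $M+N$.

\section{Conclusion}\label{sec:con}

We have shown that constant coefficients do not bound the DoF of linear IA. With symbol extension, the sum DoF of the generic IC and MIMO-IBC grow at least as $\sqrt{\log G}$, provided that a link has two antennas at one end, two subcarriers, or separate access to its real and imaginary parts. The proper condition is therefore a limitation of schemes without extension, and not of linear IA itself. Constant coefficients do, however, rule out linear growth: for a fixed number of users per cell, no extension length gives more than $O(\sqrt G)$ DoF. Our two bounds do not match, and the exact order of growth between them remains open.

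\appendices

\section{Proof of Lemma \ref{lem:bal}}\label{app:bal}

\begin{IEEEproof}
Omit the users and BSs that have no streams. We may assume that some stream remains.

First fix a channel for which \eqref{eq:IA} is solvable, and put $\Delta=\prod_j\det\pmb A_j$. Let $\mathcal Z$ be the set of all $(\{\pmb V_j\},\{\pmb U_u\})$ that satisfy \eqref{eq:zf} and $|\Delta|=1$. This set is closed. It is nonempty, because any solution of \eqref{eq:IA} can be rescaled into it. Hence
\begin{equation*}
\Phi=\sum_j\|\pmb V_j\|_F^2+\sum_u\|\pmb U_u\|_F^2
\end{equation*}
attains a minimum on $\mathcal Z$. We perturb a minimizer in two ways.

Let $\pmb X_j$ and $\pmb Y_u$ be Hermitian matrices of sizes $b_j$ and $d_u$ with $\sum_j\Tr\{\pmb X_j\}+\sum_u\Tr\{\pmb Y_u\}=0$. For real $t$, the substitution $\pmb V_j\to\pmb V_je^{t\pmb X_j}$, $\pmb U_u\to\pmb U_ue^{t\pmb Y_u}$ preserves \eqref{eq:zf} and $\Delta$. The derivative of $\Phi$ at $t=0$ must vanish, so
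\begin{equation*}
\sum_j\Tr\{\pmb X_j\pmb V_j^H\pmb V_j\}+\sum_u\Tr\{\pmb Y_u\pmb U_u^H\pmb U_u\}=0 .
\end{equation*}
Thus the tuple of Gram matrices is orthogonal to every Hermitian tuple that is orthogonal to the tuple of identity matrices. It follows that $\pmb V_j^H\pmb V_j=\lambda\pmb I$ and $\pmb U_u^H\pmb U_u=\lambda\pmb I$ for one common $\lambda$. Since $\Delta\neq0$, we have $\lambda>0$.

Next, let $\pmb X$ be any Hermitian $T\times T$ matrix. The substitution $\pmb V_j\to(\pmb I_M\otimes e^{t\pmb X})\pmb V_j$, $\pmb U_u\to(\pmb I_N\otimes e^{-t\pmb X})\pmb U_u$ leaves every $\pmb A_{u,j}$ unchanged. This is where we use that the channel is constant over the $T$ slots. Differentiating $\Phi$ at $t=0$ gives
\begin{equation*}
\Tr\Big\{\pmb X\Big(\sum_j\ptr\{\pmb V_j\pmb V_j^H\}-\sum_u\ptr\{\pmb U_u\pmb U_u^H\}\Big)\Big\}=0,
\end{equation*}
so \eqref{eq:bal} holds. Dividing all matrices by $\sqrt\lambda$ proves the lemma for this channel.

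Now take an arbitrary channel. By feasibility, it is the limit of a sequence of channels for which \eqref{eq:IA} is solvable. For each of them, choose matrices as above. These have orthonormal columns, so they lie in a compact set, and a subsequence converges. Orthonormality, \eqref{eq:zf} and \eqref{eq:bal} all pass to the limit.
\end{IEEEproof}

\section{Proof of Corollary \ref{cor:growth}}\label{app:growth}

\begin{IEEEproof}
If $GK\geq\bar M^2$, then $\Omega<2GK$, and \eqref{eq:upper} follows from Theorem \ref{thm:nec}.

For \eqref{eq:lower}, let $r$ be the largest integer with $(L-1)L^r\leq G$, so that $r=\log_LG-O(1)$. Put
\begin{equation*}
\theta=\frac{r(L-1)}{2\mu^2},\qquad k=\big\lceil\sqrt\theta\,\big\rceil,\qquad q_0=\frac{(L-1)L^r}{2(k-1)},
\end{equation*}
and let $q$ be the largest prime not exceeding $q_0$. By the prime number theorem, $q=(1-o(1))q_0$.

For large $G$ we have $k\geq2$, $q\geq k$ and $r\leq kq$, and \eqref{eq:cond} holds by the choice of $q$. Moreover,
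\begin{equation*}
kq\leq2(k-1)q\leq(L-1)L^r\leq G .
\end{equation*}
Apply Theorem \ref{thm:suf} to one user in each of $kq$ cells, and leave all other nodes idle. Since $kq/r\to\infty$,
\begin{align*}
\frac{T}{q^2}&=1+(1+o(1))\frac{\mu^2kL^r}{rq}\\
&=1+(1+o(1))\frac{k(k-1)}{\theta}=2+o(1).
\end{align*}
In particular $T=O(G^2)$. The sum DoF are
\begin{equation*}
\frac{\mu kq^2}{T}=(1-o(1))\frac{\mu\sqrt\theta}{2}=(1-o(1))\sqrt{\frac{r(L-1)}{8}},
\end{equation*}
which is \eqref{eq:lower}.
\end{IEEEproof}

\section{Proof of Corollary \ref{cor:siso}}\label{app:siso}

\begin{IEEEproof}
\emph{Lower bounds.} The proof of Lemma \ref{lem:side} uses only that, in one frame, user $i$ observes $\sum_j\pmb h_{ij}x_j$ with generic vectors $\pmb h_{ij}$ of length $L$. It is valid over $\mathbb R$ as well as over $\C$. We use it with $L=2$.

With ACS, a frame is a single slot in which the inputs $x_j$ are real. The vector $\pmb h_{ij}\in\mathbb R^2$ consists of the real and imaginary parts of the channel coefficient. In Phase 1, each active BS sends one complex symbol per slot. Phase 2 is run twice, once for the real parts and once for the imaginary parts.

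With subcarriers, a frame is one use of each of the subcarriers $f$ and $f+1$ (modulo $F$), and $\pmb h_{ij}$ consists of the two corresponding coefficients. Phase 1 runs on subcarrier $f$. Repeating the whole scheme for $f=1,\dots,F$ uses all subcarriers equally often.

In both variants, one run carries the equivalent of $kq^2$ full symbols in
\begin{equation*}
q^2+2\Big\lceil\frac{kq}{r}\Big\rceil2^r
\end{equation*}
channel uses, provided that $k\geq2$, $q\geq k$ is prime, $r\leq kq$ and $(k-1)q\leq2^{r-1}$. Choose $r=\lfloor\log_2G\rfloor$, $k=\lceil\sqrt r/2\rceil$, and let $q$ be the largest prime not exceeding $2^{r-1}/(k-1)$. For large $G$ these conditions hold, and $kq\leq2^r\leq G$. The number of channel uses is
\begin{equation*}
q^2\Big(1+(1+o(1))\frac{4k(k-1)}{r}\Big)=(2+o(1))q^2 .
\end{equation*}
The sum DoF are therefore $k/(2+o(1))=(\frac14-o(1))\sqrt{\log_2G}$.

\emph{Upper bounds.} Consider a scheme for $F$ subcarriers and $T$ slots. View the $F$ coefficients of each link as a channel from $F$ transmit antennas to one receive antenna. Over $FT$ slots of that channel, let every BS use only antenna $f$ during the $f$th block of $T$ slots. This reproduces the scheme with the same sum DoF. A set of real or complex channels of positive measure does not lie in the zero set of a nonzero polynomial. By Fact 1, the resulting parameters are feasible for $(M,N)=(F,1)$, which gives the bound $S(G,K,F,1)$.

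For ACS, write $\overline{(\cdot)}$ for complex conjugation. On a link with coefficient $h$,
\begin{equation*}
2\,\mathrm{Re}\{h\,\pmb U^H\pmb V\}=
\begin{bmatrix}\pmb U\\ \overline{\pmb U}\end{bmatrix}^H
\begin{bmatrix}h\pmb I_T&\pmb 0\\ \pmb 0&\overline h\pmb I_T\end{bmatrix}
\begin{bmatrix}\pmb V\\ \overline{\pmb V}\end{bmatrix}.
\end{equation*}
So an ACS scheme yields a complex linear scheme, with the same sum DoF, for two subcarriers with coefficients $(h,\overline h)$. A nonzero polynomial in the variables $(h,\overline h)$ of all links is a nonzero polynomial in their real and imaginary parts. It therefore cannot vanish on a set of channels of positive measure. Fact 1 and the preceding reduction with $F=2$ give the bound $S(G,K,2,1)$.

Both bounds are $O(\sqrt G)$ by \eqref{eq:upper}.
\end{IEEEproof}

\end{document}
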